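# Data Repetitions and Counter Systems: A Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** The logic of repeating values, LRV, is a linear-time temporal logic that can ask whether the current value of a variable occurs again later. Demri, Figueira and Praveen proved that its satisfiability problem is 2EXPSPACE-complete. They also proved that the problem becomes equivalent to VASS reachability when the logic may ask for earlier occurrences. We give a short proof of both results. For the upper bounds, we translate a formula directly into a Petri net that reads a model from right to left. For the 2EXPSPACE lower bound, a two-line recursive procedure takes the place of Lipton's construction. The only results used without proof are Rackoff's theorem and the simulation of Turing machines by counter machines.

## 1. Introduction

**Repeating values.** In a word with multiple data, each position assigns values from an infinite domain to some variables. A basic question about such a word is whether a current value appears elsewhere. The logic LRV adds this question to LTL in the form of *future obligations* $x\approx\langle\psi?\rangle y$, which say that the current value of $x$ is the value of $y$ at a later position satisfying $\psi$. The extension PLRV also has *past obligations*. The fragments LRV$^\top$ and PLRV$^\top$, which go back to [DDG12], allow only the test $\psi=\top$. The main result of Demri, Figueira and Praveen is the following.

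**Theorem 1.1** [DFP16].

- **(I)** SAT(LRV) and SAT(LRV$^\top$) are 2EXPSPACE-complete. Hardness already holds for LRV$^\top(\mathsf X,\mathsf F)$.
- **(II)** SAT(PLRV) and SAT(PLRV$^\top$) are equivalent to Reach(VASS) under polynomial-space reductions.

**Motivations.** The known proofs pass through several intermediate formalisms. For the upper bound, [DFP16] first removes nested tests, then inequality obligations, then all tests. It next imports a VASS from [DDG12], converts it into a gainy VASS, and reverses that into a lossy one. Decker et al. [DHLT14] give another route, for a logic containing LRV$^\top$, through register automata and restricted data automata.

For the lower bound, [DFP16] introduces chain systems and reimplements Lipton's construction [Lip76] in them, including its initialisation phase. The lower bound in [DHLT14] is inherited from there. Baumann et al. [BMTZ20] prove a closely related hardness result for succinct Petri nets, through an intermediate language of recursive net programs. Our aim is a proof of Theorem 1.1 that needs none of these formalisms.

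**Our contribution.** The proof has four ingredients.

i. One formula, with two variants, describes the runs of a VASS with exponentially many counters. It needs no test formulas and no pointers (Section 3).

ii. On finite words, an inequality obligation is *equivalent* to a combination of equality obligations. A one-line identity therefore removes it (Section 4.1).

iii. One Petri net serves for both logics and handles nested tests directly. Without past obligations its leftover tokens do not matter, so reachability becomes coverability (Sections 4.2 and 4.3).

iv. One recursive procedure adds or subtracts exactly $2^{2^i}$. Its auxiliary counters are zero before and after each call, so they need no initialisation, and a single induction proves it correct (Section 5).

Several ideas are borrowed. Matching increments with decrements by data values, and counting data values by their type, come from [BDM+11]; see also [DDG12]. Reading the name of a counter through repetitions comes from [DFP16], and time is reversed in both [DFP16] and [DHLT14]. Labelling positions with sets of subformulas is classical [VW86]. Repeated squaring and complement counters are due to Lipton [Lip76, Esp98]. Producing doubly exponentially many tokens on demand is in the spirit of Mayr and Meyer [MM82], and explicit recursion of bounded depth is used in [BMTZ20]. The hardness statement in Section 5 is essentially known from [DFP16, BMTZ20]; what we contribute there is its short proof.

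## 2. Preliminaries

### 2.1. The logics

A *model* is a finite non-empty sequence $\sigma(0),\dots,\sigma(n)$ of maps from variables to $\mathbb N$. Formulas of PLRV are built from the atomic formulas below with $\neg$, $\wedge$ and the usual operators $\mathsf X,\mathsf U,\mathsf X^{-1},\mathsf S$. The exponent $j$ is written in unary, and the *test* $\psi$ is any formula.

| Atomic formula | Holds at position $i$ iff |
|---|---|
| $x\approx \mathsf X^j y$ | $i+j\le n$ and $\sigma(i)(x)=\sigma(i+j)(y)$ |
| $x\approx\langle\psi?\rangle y$ | some $j>i$ satisfies $\psi$ and $\sigma(i)(x)=\sigma(j)(y)$ |
| $x\not\approx\langle\psi?\rangle y$ | some $j>i$ satisfies $\psi$ and $\sigma(i)(x)\ne\sigma(j)(y)$ |
| $x\approx\langle\psi?\rangle^{-1} y$ and $x\not\approx\langle\psi?\rangle^{-1} y$ | as in the two previous rows, with $j<i$ |

We write $y$ for $\mathsf X^0y$ and use the standard abbreviations $\top,\bot,\vee,\Rightarrow,\mathsf F,\mathsf G$. A formula is *satisfiable* if it holds at position $0$ of some model, and SAT($L$) is the satisfiability problem for the logic $L$.

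LRV is the fragment without the past obligations of the last row. It keeps $\mathsf X^{-1}$ and $\mathsf S$. The superscript $\top$ means that every obligation uses $\approx$ and has the test $\top$. In LRV$^\top(\mathsf X,\mathsf F)$, the only temporal operators are $\mathsf X$, $\mathsf F$ and $\mathsf G=\neg\mathsf F\neg$.

### 2.2. Basics on counter systems

A *VASS* has finitely many states, finitely many counters, and transitions between states labelled by integer vectors. Taking a transition adds its vector to the counters, which must stay non-negative. Reach(VASS) asks whether one given configuration is reachable from another. An *action* is an increment $+c$ or a decrement $-c$ of a counter $c$, and we identify it with the corresponding vector.

A *succinct VASS* has the set $\{0,1\}^h$ as its states, and another copy of this set as its counters. It is given by $h$ in unary, two distinct states $q_0$ and $q_f$, and a Boolean formula $\Delta(\vec s,\mathit{dec},\vec c,\vec t\,)$ in $3h+1$ variables. Each satisfying assignment is a transition from $\vec s$ to $\vec t$. It decrements the counter $\vec c$ if $\mathit{dec}$ is true, and increments it otherwise. Runs start from $\langle q_0,\mathbf 0\rangle$.

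A *Petri net* has finitely many places, and a *marking* is a multiset of places, whose elements are called tokens. A transition is a pair of markings $M\to M'$. It leads from $M+R$ to $M'+R$, for every marking $R$. Splitting each transition into a consuming step and a producing step turns a Petri net into a VASS.

A *counter machine* has an initial state, a final state, and transitions labelled by actions or by zero tests. We use two classical results.

**Proposition 2.1** [Rac78]. Given a Petri net, a marking and a place, one can decide in exponential space whether some reachable marking has a token on that place.

**Proposition 2.2** (see [FMR68]). The following problem is 2EXPSPACE-hard under polynomial-time reductions. The input is a counter machine and a number $n$ in unary; put $m=2^n-1$. The question is whether the machine can reach its final state from zero counters while all counters stay at most $2^{2^m}$.

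The latter is the textbook simulation, in which the two halves of a tape of length $S$ are stored as numbers bounded by $2^{O(S)}$.

## 3. Runs Written Backwards: From VASS to Satisfiability

We begin with the encoding behind both lower bounds. In a run, every decrement needs an earlier increment. If the run is written from right to left, this requirement is a future obligation.

**Theorem 3.1.** From a succinct VASS one can compute in polynomial time formulas $\phi\in$ LRV$^\top(\mathsf X,\mathsf F)$ and $\phi'\in$ PLRV$^\top$ such that

1. $\phi$ is satisfiable iff the state $q_f$ is reachable;
2. $\phi'$ is satisfiable iff the configuration $\langle q_f,\mathbf 0\rangle$ is reachable.

*Proof.* A *matching* of a path is an injection that sends each decrement to an earlier increment of the same counter. A path from $q_0$ is a run iff it has a matching. The run ends with zero counters iff the matching is onto the increments.

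Fix a variable $x$. For each proposition $p$ used below, take a variable $x_p$ and abbreviate
$$p:=(x\approx x_p),\qquad \Diamond p:=(x\approx\langle\top?\rangle x_p).$$
The propositions are $\mathit{dec}$ and $s_b,t_b,c_b,c'_b$ for $1\le b\le h$. Let $K$ consist of all the $c_b$ and $c'_b$. Define

$$
\begin{aligned}
\phi_{\rm path}&=(\vec t=q_f)\wedge\mathsf G\Big(\Delta\wedge\bigwedge_b(c'_b\Leftrightarrow\neg c_b)\Big)\\
&\qquad\wedge\ \mathsf G\Big(\mathsf X\top\Rightarrow\bigwedge_b(s_b\Leftrightarrow\mathsf X t_b)\Big)\wedge\mathsf G\big(\neg\mathsf X\top\Rightarrow\vec s=q_0\big),\\
\phi_{\rm match}&=\mathsf G\Big(\mathit{dec}\Rightarrow\big(x\approx\langle\top?\rangle x\ \wedge\ \neg\Diamond\mathit{dec}\ \wedge\bigwedge_{p\in K}(\Diamond p\Rightarrow p)\big)\Big),\\
\phi_{\rm onto}&=\mathsf G\Big(\neg\mathit{dec}\Rightarrow\big(\neg(x\approx\langle\top?\rangle x)\ \wedge\ x\approx\langle\top?\rangle^{-1}x\big)\Big).
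\end{aligned}
$$

Put $\phi=\phi_{\rm path}\wedge\phi_{\rm match}$ and $\phi'=\phi\wedge\phi_{\rm onto}$. The formula $\phi_{\rm path}$ says that the positions, read from right to left, spell a path from $q_0$ to $q_f$. By the *value* of a position we mean its value of $x$.

*From models to runs.* Take a model of $\phi$ and a decrementing position $i$. Some position $j>i$ has the same value. For every such $j$, if $p$ holds at $j$ then $\Diamond p$ holds at $i$. Hence $j$ is an increment, and every $p\in K$ that is true at $j$ is true at $i$. Since $K$ contains each bit together with its complement, $i$ and $j$ act on the same counter.

In particular, no two decrements have the same value. Choosing one such $j=\mu(i)$ for each $i$ therefore gives a matching $\mu$.

Suppose that $\phi_{\rm onto}$ also holds. Then each increment $j$ is the rightmost occurrence of its value, and this value occurs at some $i<j$. The position $i$ is not a rightmost occurrence, so it is a decrement. Both $\mu(i)$ and $j$ are the rightmost occurrence of its value, so $\mu(i)=j$. Thus $\mu$ is onto.

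*From runs to models.* Write a run to $q_f$ from right to left and fix a matching. Give $x$ positive values so that two distinct positions have the same value exactly when they are matched. Let $x_p$ equal $x$ where $p$ should be true, and $0$ elsewhere. At a decrement, $\Diamond p$ then holds iff $p$ holds at the matched increment. So $\phi$ is satisfied. If the matching is onto, $\phi_{\rm onto}$ is satisfied as well. ∎

**Corollary 3.2.** Reach(VASS) reduces in polynomial time to SAT(PLRV$^\top$).

*Proof.* Add a transition from a new state $q_0$ that creates the source configuration, and a transition to a new state $q_f$ that removes the target configuration. Split every transition into steps that change one counter each, replacing a zero vector by an increment followed by a decrement. Split a step of absolute value $L$ into $L$ actions, numbering the intermediate states in binary.

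Successor and comparison of binary numbers have polynomial-size Boolean formulas, so the result is a succinct VASS of polynomial size. Apply Theorem 3.1(2). ∎

## 4. One Token per Value: From Satisfiability to Petri Nets

This section proves both upper bounds. We describe a position by what is known there about each data value, and then forget the values themselves.

### 4.1. Elimination of inequality obligations

**Lemma 4.1.** For a variable $z$, let $\theta_z=\mathsf{XF}\psi\wedge\neg(z\approx\langle\psi?\rangle y)$. Then
$$x\not\approx\langle\psi?\rangle y\quad\equiv\quad\theta_x\ \vee\ \mathsf{XF}(\psi\wedge\theta_y).$$
The mirror identity holds for past obligations.

*Proof.* Let $D$ be the set of values of $y$ at the $\psi$-positions after $i$. The left side holds at $i$ iff either $D$ is non-empty and does not contain $\sigma(i)(x)$, or $|D|\ge2$. The first alternative is $\theta_x$.

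If $\psi\wedge\theta_y$ holds at some $j>i$, then $D$ contains $\sigma(j)(y)$ and a different value. Conversely, take two values in $D$, and for each of them the last $\psi$-position at which $y$ has that value. The earlier of these two positions satisfies $\psi\wedge\theta_y$. So the second alternative is $\mathsf{XF}(\psi\wedge\theta_y)$. The past case is symmetric. ∎

Let $\psi\,\hat{\mathsf U}\,\chi$ be the strict until: $\chi$ holds at a strictly later position, and $\psi$ holds strictly in between. Then $\mathsf X\psi\equiv\bot\,\hat{\mathsf U}\,\psi$ and $\psi\,\mathsf U\,\chi\equiv\chi\vee(\psi\wedge\psi\,\hat{\mathsf U}\,\chi)$. The strict since $\hat{\mathsf S}$ expresses $\mathsf X^{-1}$ and $\mathsf S$ in the same way.

Apply these identities and Lemma 4.1 from the inside out. Each application adds a bounded number of distinct subformulas, and an LRV formula acquires no past obligation. We may therefore fix a formula $\phi$ that has no $\not\approx$ and whose temporal operators are $\hat{\mathsf U}$ and $\hat{\mathsf S}$. Its set $\Phi$ of subformulas, tests included, has size polynomial in the input.

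### 4.2. From models to snapshots

Let $\ell$ be the largest exponent in an atomic formula $x\approx\mathsf X^jy$ of $\phi$, or $0$ if there is none. We use three kinds of *terms*:

- the *local* terms $\mathsf X^jy$, for $y$ a variable of $\phi$ and $0\le j\le\ell$;
- the *future* terms $\langle\psi?\rangle y$ occurring in $\phi$;
- the *past* terms $\langle\psi?\rangle^{-1}y$ occurring in $\phi$.

Every atomic formula in $\Phi$ has the form $x\approx\tau$ for a term $\tau$. A *profile* is a set of terms. It is *near* if it contains a local term, and *far* otherwise. The profile of a value $d$ at a position is meant to be the set of all $\tau$ for which "$d\approx\tau$" is true there.

A *snapshot* is a pair $s=(A,\pi)$, where $A\subseteq\Phi$ and $\pi$ assigns a profile to each $d\in\mathbb N$. All but finitely many of these profiles are empty, and the following conditions hold.

- **(S1)** Each local term lies in $\pi(d)$ for at most one $d$. Each variable of $\phi$ lies in $\pi(d)$ for exactly one $d$.
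- **(S2)** The set $A$ respects $\neg$ and $\wedge$. An atomic formula $x\approx\tau$ of $\Phi$ is in $A$ iff $\{x,\tau\}\subseteq\pi(d)$ for some $d$.

We write $(A,\pi)\prec(A',\pi')$ if the following equivalences hold for every $d$, whenever the formula or term on the left belongs to $\Phi$ or is a term.

$$
\begin{aligned}
\psi\,\hat{\mathsf U}\,\chi\in A&\iff\chi\in A'\ \text{ or }\ \{\psi,\ \psi\,\hat{\mathsf U}\,\chi\}\subseteq A',&&(1)\\
\psi\,\hat{\mathsf S}\,\chi\in A'&\iff\chi\in A\ \text{ or }\ \{\psi,\ \psi\,\hat{\mathsf S}\,\chi\}\subseteq A,&&(2)\\
\mathsf X^{j+1}y\in\pi(d)&\iff\mathsf X^jy\in\pi'(d),&&(3)\\
\langle\psi?\rangle y\in\pi(d)&\iff\langle\psi?\rangle y\in\pi'(d)\ \text{ or }\ (y\in\pi'(d)\text{ and }\psi\in A'),&&(4)\\
\langle\psi?\rangle^{-1}y\in\pi'(d)&\iff\langle\psi?\rangle^{-1}y\in\pi(d)\ \text{ or }\ (y\in\pi(d)\text{ and }\psi\in A).&&(5)
\end{aligned}
$$

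A snapshot is *first* if $\phi\in A$, the set $A$ contains no formula $\psi\,\hat{\mathsf S}\,\chi$, and no profile contains a past term. It is *last* if $A$ contains no formula $\psi\,\hat{\mathsf U}\,\chi$, and no profile contains a future term or a term $\mathsf X^{j+1}y$.

**Lemma 4.2.** The formula $\phi$ is satisfiable iff there are snapshots $s_0\prec\dots\prec s_n$, for some $n\ge0$, with $s_0$ first and $s_n$ last.

*Proof.* Given a model, let $A_i$ be the set of subformulas true at $i$, and let $\pi_i(d)$ be the intended profile of $d$ at $i$. All the conditions then restate the semantics.

Conversely, let $s_i=(A_i,\pi_i)$, and define $\sigma(i)(y)$ as the unique $d$ with $y\in\pi_i(d)$. Unfolding (3) and (4) up to $s_n$, and (5) down to $s_0$, gives:

- $\mathsf X^jy\in\pi_i(d)$ iff $i+j\le n$ and $\sigma(i+j)(y)=d$;
- $\langle\psi?\rangle y\in\pi_i(d)$ iff $\sigma(j)(y)=d$ and $\psi\in A_j$ for some $j>i$;
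- $\langle\psi?\rangle^{-1}y\in\pi_i(d)$ iff $\sigma(j)(y)=d$ and $\psi\in A_j$ for some $j<i$.

Unfolding (1) and (2) likewise gives the semantic clauses of $\hat{\mathsf U}$ and $\hat{\mathsf S}$, with membership in $A_j$ in place of truth at $j$. By (S2) and induction on $\psi\in\Phi$, we get that $\psi\in A_i$ iff $\psi$ holds at $i$. In particular, $\phi$ holds at $0$. ∎

### 4.3. From snapshots to markings

The *head* of a snapshot $(A,\pi)$ consists of $A$ and the set of near profiles taken by $\pi$. The places of our net are the heads, the non-empty far profiles, and two places $\mathsf{start}$ and $\mathsf{goal}$.

The marking $[s]$ has one token on the head of $s$, and one token on $\pi(d)$ for each $d$ whose profile is far and non-empty. By (S1), each near profile is taken by at most one value. Hence $[s]$ determines $s$ up to a permutation of $\mathbb N$.

A value is *idle* in a pair $s\prec s'$ if its profile is far in both snapshots. For two far profiles, (3)–(5) say exactly that they are equal. Conditions (S1), (S2), (1) and (2) do not depend on far profiles. So we may replace the common profile of an idle value by any far profile and still have $s\prec s'$. Call the pair *tight* if all its idle values have the empty profile.

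The net has the following transitions, where $P$ ranges over non-empty far profiles.

- **(T1)** $\mathsf{start}\to\mathsf{start}+P$ if $P$ has no future term, and $\mathsf{start}\to H$ if $H$ is the head of a last snapshot.
- **(T2)** $[s']\to[s]$ for each tight pair $s\prec s'$.
- **(T3)** $H\to\mathsf{goal}$ if $H$ is the head of a first snapshot, and $\mathsf{goal}+P\to\mathsf{goal}$ if $P$ has no past term.

Let $k$ be the number of local terms. A head has at most $k$ profiles, and a pair has at most $2k$ values that are not idle. So, up to renaming of values, heads and tight pairs have descriptions of polynomial length, and these can be checked in polynomial time. The net therefore has exponential size and can be written out in polynomial space.

**Lemma 4.3.** The markings reached from $[s']$ by one transition of type (T2) are exactly the markings $[s]$ with $s\prec s'$.

*Proof.* Let $s\prec s'$. Erase the profiles of the idle values. This gives a tight pair $t\prec t'$ with $[s]=[t]+R$ and $[s']=[t']+R$ for one and the same $R$. So $[s']$ leads to $[s]$.

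Conversely, let $[s']=[t']+R$ for a tight pair $t\prec t'$. Since $[s']$ and $[t']$ each have one token on a head, $R$ is a multiset of far profiles. Give these profiles to distinct idle values, in both $t$ and $t'$. We obtain a pair with markings $[t]+R$ and $[s']$. A permutation of $\mathbb N$, applied to both members, turns the second one into $s'$ and preserves $\prec$. ∎

**Theorem 4.4.** SAT(PLRV) reduces in polynomial space to Reach(VASS), and SAT(LRV) is in 2EXPSPACE.

*Proof.* Start with a single token on $\mathsf{start}$. There is always exactly one token on $\mathsf{start}$, $\mathsf{goal}$ and the heads taken together. So a run that marks $\mathsf{goal}$ uses (T1), then (T2), then (T3).

The markings in which the (T1) phase can end are exactly those of last snapshots. The markings $[s]$ that (T3) can turn into a single token on $\mathsf{goal}$ are exactly those of first snapshots. By Lemmas 4.2 and 4.3, $\phi$ is satisfiable iff the marking $\mathsf{goal}$ is reachable from the marking $\mathsf{start}$. This proves the first claim.

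If the input is in LRV, there are no past terms, so (T3) can remove every token on a far profile. Then $\phi$ is satisfiable iff the place $\mathsf{goal}$ can be marked at all. Proposition 2.1, applied to a net of exponential size, decides this in doubly exponential space. ∎

## 5. Counting to a Triple Exponential

By Theorem 3.1(1), it remains to show that state reachability in succinct VASS is 2EXPSPACE-hard. Fix an instance of the problem in Proposition 2.2, with set of counters $C$ and $m=2^n-1$. Put $N_i=2^{2^i}$, so that $N_0=2$ and $N_{i+1}=N_i^2$.

### 5.1. A procedure that repeats an action

The *working counters* are $c$ and $\bar c$ for $c\in C$, together with $u_i$ and $v_i$ for $0\le i\le m$. For an action $a$ on a working counter, the following procedure is designed to perform $a$ exactly $N_i$ times. The loop runs a nondeterministic number of times.

$$
\begin{aligned}
\mathrm{Do}_0(a)&:\quad a;\ a\\
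\mathrm{Do}_{i+1}(a)&:\quad \mathrm{Do}_i(+u_i);\ \ \mathbf{loop}\ \{\,{-u_i};\ {+v_i};\ \mathrm{Do}_i(a)\,\};\ \ \mathrm{Do}_i(-v_i)
\end{aligned}
$$

The counter $u_i$ forbids too many iterations, and $v_i$ forbids too few. At most one call of each level is pending at any time, so return addresses can be kept in counters.

Formally, for each $0\le i\le m$ and each $a$, we take five states $\mathit{in},p,p',p'',\mathit{out}$ indexed by $(i,a)$. These states have *level* $i$. A *call* $q\overset{a}{\Longrightarrow}_i q'$ of level $i$ abbreviates the two transitions
$$q\xrightarrow{+r}\mathit{in}_i(a),\qquad \mathit{out}_i(a)\xrightarrow{-r}q',$$
where $r=r_{q,q'}$ is a *return counter* of level $i$ that is used nowhere else. The states indexed by $(0,a)$ are connected by
$$\mathit{in}\xrightarrow{a}p\xrightarrow{a}\mathit{out}.$$
The states indexed by $(i+1,a)$ are connected by
$$\mathit{in}\overset{+u_i}{\Longrightarrow}_i p,\qquad p\xrightarrow{-u_i}p'\xrightarrow{+v_i}p''\overset{a}{\Longrightarrow}_i p,\qquad p\overset{-v_i}{\Longrightarrow}_i\mathit{out}.$$
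Calls of level $m$ will be added in Section 5.2, between states of level $m+1$.

A counter valuation is *$i$-clean* if it is zero on $u_j$ and $v_j$ for all $j<i$, and on all return counters of level at most $i$. The next lemma says that a call behaves like a single transition with vector $N_ia$.

**Lemma 5.1.** Let $q\overset{a}{\Longrightarrow}_i q'$ be a call such that $a$ acts on no $u_j$ or $v_j$ with $j<i$. Let $\mathbf w$ be $i$-clean. Consider the runs from $\langle q,\mathbf w\rangle$ that enter this call and stop on first returning to a state of level greater than $i$. Such a run exists iff $\mathbf w+N_ia\ge\mathbf 0$, and every such run ends in $\langle q',\mathbf w+N_ia\rangle$.

*Proof.* We use induction on the level. After the first transition, the run is in $\mathit{in}_i(a)$, and $r_{q,q'}$ is the only non-zero return counter of level at most $i$.

For level $0$, the run performs $a$ twice and reaches $\mathit{out}_0(a)$. The only enabled transition there is the return to $q'$.

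For level $i+1$, note that $u_i$ and $v_i$ are initially zero and that $a$ acts on neither. The valuation on entry is $i$-clean, and changing $u_i$, $v_i$ or the counter of $a$ keeps it so. The induction hypothesis therefore applies to each call of level $i$ in turn, and each of them acts as a single transition.

So the run must reach $\mathit{out}_{i+1}(a)$ by making the first call, going through the loop some number $t$ of times, and making the last call. At that point
$$u_i=N_i-t\qquad\text{and}\qquad v_i=t-N_i.$$
Both are non-negative, so $t=N_i$ and $u_i=v_i=0$. The net effect is $N_i^2a=N_{i+1}a$. Again, the only enabled transition is the return to $q'$.

Conversely, if $\mathbf w+N_{i+1}a\ge\mathbf 0$, then the choice $t=N_i$ gives a run, because the counter of $a$ changes monotonically. ∎

### 5.2. Hardness for succinct VASS

**Theorem 5.2.** Deciding whether a succinct VASS can reach the state $q_f$ is 2EXPSPACE-hard.

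*Proof.* Add the states of the counter machine at level $m+1$, and let $q_f$ be its final state. From a new state $q_0$, make the calls $\overset{+\bar c}{\Longrightarrow}_m$ for all $c\in C$ in succession, ending in the initial state of the machine. Translate each machine transition from $q$ to $q'$ as follows. All intermediate states, written $\cdot$, are new and have level $m+1$.

| Instruction | Translation |
|---|---|
| $+c$ | $q\xrightarrow{+c}\cdot\xrightarrow{-\bar c}q'$ |
| $-c$ | $q\xrightarrow{-c}\cdot\xrightarrow{+\bar c}q'$ |
| $c=0\,?$ | $q\overset{-\bar c}{\Longrightarrow}_m\cdot\overset{+\bar c}{\Longrightarrow}_m q'$ |

By Lemma 5.1 and induction along a run, the valuation is $m$-clean at every state of level $m+1$, and each call of level $m$ adds or subtracts exactly $N_m$. Hence $c+\bar c=N_m$ at every state of the machine.

It follows that an increment is possible iff $c<N_m$, and a decrement iff $c>0$. The translated zero test can be passed iff $\bar c=N_m$, that is, iff $c=0$, and it changes no counter. So $q_f$ is reachable iff the machine can reach it with all counters at most $N_m=2^{2^m}$.

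It remains to describe this VASS succinctly. Name states and counters by tuples of fixed-width binary fields, writing the indices in $\{0,\dots,m\}$ on $n$ bits. A working counter, an action or a state needs a bounded number of fields, and a return counter is named by a pair of states.

The transitions of Section 5.1 are the instances of ten schemes, two for level $0$ and eight for level $i+1$. Each scheme is a conjunction of conditions saying that a field belongs to a polynomially long list of constants, equals another field, or is the successor of another field. Each such condition has a polynomial-size Boolean formula. The remaining transitions are polynomially many and can be listed. So $\Delta$ is computable in polynomial time, and Proposition 2.2 gives the result. ∎

*Proof of Theorem 1.1.* For (I), Theorem 4.4 gives the upper bound for LRV, and hence for its fragments. Theorems 5.2 and 3.1(1) give the lower bound for LRV$^\top(\mathsf X,\mathsf F)$. For (II), Corollary 3.2 reduces Reach(VASS) to SAT(PLRV$^\top$), which is a special case of SAT(PLRV). Theorem 4.4 gives the reduction back. ∎

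## 6. Conclusion

The difference between the two logics appears at one point in each direction. In Section 3, a past obligation forces every increment to be used. In Section 4, a past term prevents a token from being discarded. The extra exponential over Petri net coverability comes from the number of profiles, and Section 5 shows that it is unavoidable.

We have reproved Theorem 1.1 in full. We have not revisited the further results of [DFP16] on chain systems, infinite words, additional operators, bounded numbers of variables, tuples of values, or other data logics. The procedure of Section 5 does not depend on LRV, and it may shorten other hardness proofs based on Lipton's construction.

## References

[BDM+11] M. Bojańczyk, C. David, A. Muscholl, T. Schwentick, L. Segoufin. Two-variable logic on data words. *ACM Transactions on Computational Logic* 12(4):27, 2011.

[BMTZ20] P. Baumann, R. Majumdar, R. S. Thinniyam, G. Zetzsche. The complexity of bounded context switching with dynamic thread creation. *ICALP 2020*, LIPIcs 168, article 111. arXiv:2011.05825.

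[DDG12] S. Demri, D. D'Souza, R. Gascon. Temporal logics of repeating values. *Journal of Logic and Computation* 22(5):1059–1096, 2012.

[DFP16] S. Demri, D. Figueira, M. Praveen. Reasoning about data repetitions with counter systems. *Logical Methods in Computer Science* 12(3:1), 2016. arXiv:1604.02887.

[DHLT14] N. Decker, P. Habermehl, M. Leucker, D. Thoma. Ordered navigation on multi-attributed data words. *CONCUR 2014*, LNCS 8704, 497–511. arXiv:1404.6064.

[Esp98] J. Esparza. Decidability and complexity of Petri net problems: an introduction. LNCS 1491, 374–428, 1998.

[FMR68] P. C. Fischer, A. R. Meyer, A. L. Rosenberg. Counter machines and counter languages. *Mathematical Systems Theory* 2(3):265–283, 1968.

[Lip76] R. J. Lipton. The reachability problem requires exponential space. Technical Report 62, Yale University, 1976.

[MM82] E. W. Mayr, A. R. Meyer. The complexity of the word problems for commutative semigroups and polynomial ideals. *Advances in Mathematics* 46(3):305–329, 1982.

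[Rac78] C. Rackoff. The covering and boundedness problems for vector addition systems. *Theoretical Computer Science* 6(2):223–231, 1978.

[VW86] M. Y. Vardi, P. Wolper. An automata-theoretic approach to automatic program verification. *LICS 1986*, 332–344.
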